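\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\oscr}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}^0}
\newcommand{\Coh}{\mathbf{Coh}_{\mathfrak{g}}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\title[Automorphic sheaves without Sen theory]{Equivariant sheaves on $\mathbb{P}^1$ and automorphic sheaves, without Sen theory}
\author{Claude}
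\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Pilloni's theorem on the functor from equivariant sheaves on $\mathbb{P}^1$ to automorphic sheaves on modular curves. It uses neither Sen's method nor the comparison between the Faltings extension and the Kodaira--Spencer map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Pil}, building on \cite{Pan}, Pilloni attaches a sheaf on the tower of modular curves to every coherent sheaf on an open subset of $\mathbb{P}^1$ with an infinitesimal action of $\mathrm{GL}_2$, and he computes the derived functors of this construction. We show here that his theorem comes down to an identity between $2\times2$ matrices, together with two classical facts: the tower is ramified at the cusps, and Hecke orbits are infinite.

We first fix notation. Let $G=\mathrm{GL}_2$ over $\C_p$, with Lie algebra $\g$ and upper Borel subgroup $B$, and let $\FL=B\backslash G$. Fix a tame level $K^p$ as in \cite{Sch15} (see also Remark \ref{rem-tame}). For a compact open subgroup $K\subseteq G(\qq_p)$, let $X_K$ be the compactified adic modular curve of level $KK^p$ over $\C_p$. Let $X\sim\lim_KX_K$ be the perfectoid modular curve and $\pi_{HT}:X\to\FL$ the Hodge--Tate period map. Put $\hat\oscr=(\pi_{HT})_\star\oscr_X$, and let $\oscr^{sm}\subseteq\hat\oscr$ be the subsheaf of functions which locally come from finite level.

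For $U\subseteq\FL$ open, let $\Coh(U)$ be the category of $\g$-equivariant coherent sheaves on $U$. The universal nilpotent subalgebra $\nn\subseteq\oscr_{\FL}\otimes\g$ acts linearly on each object $\F$. We write $\HH^i(\nn,\F)$ for the cohomology of the complex $\F\to\F\otimes(\nn)^\vee$, in degrees $0$ and $1$. Let $\RR^iVB(\F)$ be the sheaf on $U$ associated with
$$V\longmapsto\colim_K\HH^i\big(K,\F(V)\otimes_{\oscr_{\FL}(V)}\hat\oscr(V)\big),$$
and put $VB=\RR^0VB$. Here $V$ is affinoid, cohomology is continuous, and a small $K$ acts diagonally, its action on $\F(V)$ being the exponential of that of $\g$.

\begin{thm}[{\cite[Thm.~1.1]{Pil}}]\label{main}
Let $\F\in\Coh(U)$.
\begin{enumerate}
\item The $\oscr^{sm}|_U$-module $VB(\F)$ is locally free of finite rank.
\item If $\nn$ kills $\F$, the natural map
$$VB(\F)\otimes_{\oscr^{sm}|_U}\hat\oscr|_U\longrightarrow\F\otimes_{\oscr_U}\hat\oscr|_U$$
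is an isomorphism. The functor $VB$ is exact on the objects killed by $\nn$.
\item The $\RR^iVB$ form a universal $\delta$-functor, and there are canonical isomorphisms $\RR^iVB(\F)=VB(\HH^i(\nn,\F))$ for all $i\geq0$.
\end{enumerate}
\end{thm}

Here is the idea. Write $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Locally, $\pi_{HT}$ lifts to a matrix $g$ of functions on $X$ which is equivariant up to a unipotent error: $gk=u(c(k))\,{}^kg$ for a cocycle $c$. Approximate $g$ by a matrix $g_0$ of finite level. Then $g^{-1}g_0$ is close to $1$, so it acts on $\F$. It identifies $\pi_{HT}^\star\F$ with the pullback of a bundle of finite level, with the action of $k$ twisted by $\exp(c(k)N)$, where $N$ generates $\nn$ (Proposition \ref{descent}). What remains is independent of $\F$: one needs that $c$ generates the $\HH^1$ of the structure sheaf (Proposition \ref{key}). This $\HH^1$ is a line bundle. Ramification prevents $c$ from vanishing at the cusps, so $c$ has finitely many zeros on $X_K$. The zeros are stable under Hecke correspondences, so there are none.

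In Section \ref{sect-la}, which is not needed for Theorem \ref{main}, the same matrix identity gives Pan's description of the locally analytic vectors of $\hat\oscr$, in the form \cite[Thm.~1.6]{Pil}.

\subsection{Earlier work}
The proof in \cite{Pil} has two main steps. The Tate--Sen formalism of \cite{BC08} is used to decomplete $\pi_{HT}^\star\F$ along an auxiliary tower, which produces a Sen operator. That operator is then computed by a theorem of Faltings (\cite[Thm.~5]{Fal87}, \cite[Thm.~4.2.2]{Pan}), which identifies the Hodge--Tate sequence with the Faltings extension through Kodaira--Spencer. Rodr\'iguez Camargo \cite{RCa,RCb} extended both steps to all Shimura varieties, using the logarithmic Riemann--Hilbert correspondence for the second; see also \cite{Howe}. The later treatments known to us (\cite[\S4.5]{BCGP}, \cite{QS}, \cite[\S3.5]{Jiang}, and the survey \cite{Pan26}) rest on these results.

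Both steps are absent here, and no period sheaf or logarithmic site appears. We keep the inputs which precede them: Scholze's theorem on $\pi_{HT}$, and almost purity. The auxiliary tower is used once, with trivial coefficients, in Lemma \ref{toric}. That lemma is the standard computation of Tate and Faltings (compare \cite[Lem.~5.5]{Sch13} and \cite[\S3.2]{Pan}), and we include its proof. Our argument needs cusps, and it does not compare $c$ with the Kodaira--Spencer map; that comparison is not part of Theorem \ref{main}.

Several ideas are borrowed. Approximating periods by functions of finite level comes from \cite{BC16}, \cite[\S4]{Pan} and \cite[\S4]{Pil}, where it is combined with Sen theory to describe locally analytic vectors. Direct descents of rank one sheaves occur in \cite{CHJ} and \cite{Pil}. For sheaves killed by $\nn$, Proposition \ref{descent} is an elementary counterpart of the period map to $\FL/(\g^0/\nn)^\dagger$ in \cite[\S1.3]{Jiang}. The expression $\exp(c(k)N)$ is familiar from the local $p$-adic Simpson correspondence \cite{Fal05}. The cusps are used in \cite{Qiu} to reprove a different theorem of Pan. We have not found our proof of Proposition \ref{key} in the literature.

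\section{Equivariant sheaves on $\FL$}

\subsection{Notation}
Groups act on spaces on the right, and on functions by ${}^kf(x)=f(xk)$. Let $\infty\in\FL$ be the class of $1$. We identify $\infty g$ with the line spanned by the bottom row of $g$. The homogeneous coordinates $e_1,e_2\in\HH^0(\FL,\oscr(1))$ then satisfy ${}^k(e_1,e_2)=(e_1,e_2)k$. Put $V_1=\{|e_2|\leq|e_1|\}$ and $V_2=\{|e_1|\leq|e_2|\}$. A rational subset of $V_1$ or $V_2$ is called \emph{standard}.

Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so that $u(t)=1+tE$. The equivariant subbundles $\nn\subseteq\mathfrak{b}^0$ of $\oscr_{\FL}\otimes\g$ have fibres $\C_p\,g^{-1}Eg\subseteq g^{-1}\mathrm{Lie}(B)g$ at $\infty g$. For $n\geq1$, let $G_n\subseteq G$ be the affinoid subgroup of matrices congruent to $1$ modulo $p^n$.

\subsection{$\g$-equivariant sheaves}
An object of $\Coh(U)$ is a coherent sheaf $\F$ with a Lie algebra map $\g\to\mathrm{End}_{\C_p}(\F)$ satisfying the Leibniz rule. These objects form an abelian category. Since $\mathfrak{b}^0$ kills $\oscr_U$, it acts linearly on $\F$, and $\F\to\F\otimes(\nn)^\vee$ is a morphism of $\Coh(U)$.

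\begin{lem}\label{free}
Every $\F\in\Coh(U)$ is locally free. Where $\F$ has rank $r$, every local section $N$ of $\nn$ satisfies $N^r\F=0$.
\end{lem}

\begin{proof}
On $V_1$ the element $E$ acts on functions as $d/dz$, with $z=e_2/e_1$, so it defines a connection on $\F$. Its transpose does the same on $V_2$. In characteristic $0$, a coherent sheaf with a connection on a smooth curve is locally free.

The fibre of $\F$ at a classical point is a representation of the fibre of $\mathfrak{b}^0$. By Lie's theorem the derived algebra, which is the fibre of $\nn$, acts nilpotently. So $N^r$ vanishes at all classical points, and hence vanishes.
\end{proof}

In particular $\F^{\nn}=\HH^0(\nn,\F)$ and $\F/\nn\F$ are locally free, as are the graded pieces of the filtration of $\F$ by the kernels of the $N^j$. Exact sequences of $\Coh(U)$ remain exact after any pullback.

\subsection{Integration of the action}
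Let $V\subseteq U$ be standard. Let $S=\Spa(R,R^+)$ be an affinoid over $\C_p$, either perfectoid or reduced of finite type. For $x\in V(S)$ put $\F_x=\F(V)\otimes_{\oscr(V),x}R$, and write $f(x)$ for the image of $f$ in $\F_x$.

\begin{lem}\label{integrate}
For $n$ large, depending only on $V$ and $\F$, the group $G_n$ preserves $V$, and there are $R$-linear isomorphisms $\rho(h):\F_{xh}\to\F_x$, for $x\in V(S)$ and $h\in G_n(S)$, given by
$$\rho(\exp\xi)\,f(x\exp\xi)=\sum_{j\geq0}\frac{(\xi^jf)(x)}{j!},\qquad \xi\in p^n\mathrm{M}_2(R^+).$$
They are functorial in $S$ and $\F$, and $\rho(hh')=\rho(h)\rho(h')$. If $\xi$ lies in $\nn_x$, then $\rho(\exp\xi)$ is the exponential of the nilpotent endomorphism $\xi$ of $\F_x$.
\end{lem}

\begin{proof}
A rational subset is unchanged by a small perturbation of its equations, so $G_n$ preserves $V$ for large $n$. The action of $\g$ on the finite Banach $\oscr(V)$-module $\F(V)$ is continuous, by the Leibniz rule. Extend it $R$-linearly to $\F(V)\hot_{\C_p}R$, and take $n\geq2$ so large that $p^n\mathrm{M}_2(R^+)$ acts by operators of norm at most $|p|^2$.

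By the Campbell--Hausdorff formula, the exponential series defines an action of $G_n(S)=\exp(p^n\mathrm{M}_2(R^+))$ on $\F(V)\hot R$. On $\oscr(V)\hot R$ the same series gives the action by translation, by Taylor's formula. The Leibniz rule gives $h(af)=h(a)h(f)$. Hence $h$ maps the kernel of evaluation at $xh$ onto the kernel of evaluation at $x$, and it induces $\rho(h)$.

If $\xi\in\nn_x$, then $x\exp\xi=x$, and $(\xi f)(x)=\xi\cdot f(x)$ for all $f\in\F(V)\hot R$. Iterating gives the last assertion.
\end{proof}

The action of $k\in G_n(\qq_p)$ on $\F(V)$ used to define $VB$ is thus given by $(kf)(x)=\rho(k)f(xk)$.

\section{Automorphic sheaves}

\subsection{Perfectoid modular curves}\label{inputs}
All levels $K$ are taken inside a fixed, sufficiently small, open subgroup of $1+p^2\mathrm{M}_2(\Z_p)$. Besides the basic theory of perfectoid spaces \cite{Sch12}, we use the following facts.

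\begin{itemize}
\item[(A)] (\cite[Thms.~3.1.2 and 4.1.1]{Sch15}; see also \cite[Thm.~4.1.7]{Pan}.) The map $\pi_{HT}$ is $G(\qq_p)$-equivariant. Each $\pi_{HT}^{-1}(V_i)$ is affinoid perfectoid and is the preimage of an affinoid of $X_K$. The functions of finite level are dense in its ring of functions. The pullback $\omega$ of the Hodge bundle of $X_K$ is isomorphic to $\pi_{HT}^\star\oscr(1)$. This isomorphism is $K$-equivariant, up to a power of $\det$ which depends on conventions.

\item[(B)] (Classical.) For $K'$ normal in $K$, the finite map $X_{K'}\to X_K$ is a $K/K'$-torsor away from the cusps. The stabilizer in $K$ of a cusp of $X$ is isomorphic to $\Z_p$. Every connected component of $X_K$ contains a cusp. The Weil pairing gives a continuous function $\delta:X\to\Z_p^\times$, hence a unit of $\oscr_X^+$, with ${}^k\delta=\det(k)\delta$ for $k\in K$.

\item[(C)] (Almost purity: \cite[Thm.~7.9, Prop.~7.13]{Sch12}, \cite[Lem.~4.10]{Sch13}.) Let $A$ be a perfectoid $\C_p$-algebra and $Q$ a profinite group. Let $A_\infty$ be the completion, for the spectral norm, of a tower of finite \'etale $Q/Q'$-torsors over $A$, with $Q'$ running over the open normal subgroups. Then $\HH^0(Q,A_\infty)=A$, and $\HH^i(Q,A_\infty)=0$ for $i>0$.
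\end{itemize}

Multiplying the isomorphism in (A) by a power of $\delta$, we make it $K$-equivariant.

A rational subset $W=\Spa(R,R^+)$ of some $\pi_{HT}^{-1}(V_i)$ is also called \emph{standard}. It is affinoid perfectoid. By density, for all small $K$ it is the preimage of a rational subset $W_K=\Spa(R_K,R_K^+)$ of the affinoid in (A). We then say that $W$ has \emph{level $K$}. The map $W\to W_K$ is surjective, also on $\C_p$-points, and $R$ is the completion of $\bigcup_KR_K$ for the spectral norm. If $V\subseteq\FL$ is standard, so is $W=\pi_{HT}^{-1}(V)$, and then $\hat\oscr(V)=R$ and $\oscr^{sm}(V)=\bigcup_KR_K$.

\subsection{Period matrices}

\begin{defi}
A period matrix on a quasi-compact open $W\subseteq X$ is an element $g\in G(W)$ with $\infty g=\pi_{HT}$, such that
\begin{equation}\label{period}
gk=u(c(k))\,{}^kg,\qquad c(k)\in\oscr_X(W),
\end{equation}
for all $k$ in some compact open subgroup $K$ stabilizing $W$.
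\end{defi}

We then say that $g$ has level $K$. By \eqref{period}, $c$ is continuous and $c(kk')=c(k)+{}^kc(k')$.

\begin{lem}\label{matrices}
\begin{enumerate}
\item Every standard $W=\Spa(R,R^+)$ has a period matrix in $\mathrm{GL}_2(R^+)$.
\item For small $K$, the classes in $\HH^1(K,\oscr_X(W))$ of two period matrices on $W$ differ by a $K$-invariant unit.
\item If $g$ is a period matrix on $W$ and $\gamma\in G(\qq_p)$, then $({}^\gamma g)\gamma^{-1}$ is a period matrix on $W\gamma^{-1}$, with cocycle $\gamma k\gamma^{-1}\mapsto{}^\gamma c(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Say $W\subseteq\pi_{HT}^{-1}(V_1)$, so that $e_1$ generates $\omega$ on $W$. By density there is a section $s$ of $\omega$, of some finite level $K$, with $s/e_1\in1+pR^+$. The row $y=(e_1/s,e_2/s)$ satisfies ${}^ky=yk$. Put
$$g=\begin{pmatrix}0&-\delta/y_1\\y_1&y_2\end{pmatrix}.$$
Then $gk$ and ${}^kg$ have the same bottom row and the same determinant, which gives \eqref{period}. The case of $V_2$ is symmetric.

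(2) A second period matrix has the form $g'=u(v)tg$ with $t=\mathrm{diag}(t_1,t_2)$. Equation \eqref{period} gives $u(c'(k))=u(v)\,t\,u(c(k))\,({}^kt)^{-1}u(-{}^kv)$. Hence ${}^kt=t$ and $c'(k)=(t_1/t_2)c(k)+v-{}^kv$.

(3) Apply $\gamma$ to the entries of \eqref{period}, and multiply on the right by $\gamma^{-1}$.
\end{proof}

\subsection{Descent to finite level}

\begin{prop}\label{descent}
Let $\F\in\Coh(U)$, let $V\subseteq U$ be standard, and let $g$ be a period matrix on $W=\pi_{HT}^{-1}(V)=\Spa(R,R^+)$, with cocycle $c$. There are a level $K$, a morphism $x_0:W_K\to V$ and a generator $N$ of $\nn_{x_0}$ with the following property. If $M$ denotes the $R_K$-module $\F_{x_0}$, there is an $R$-linear isomorphism
$$M\otimes_{R_K}R\simeq\F(V)\otimes_{\oscr(V)}\hat\oscr(V)$$
under which the diagonal action of $k\in K$ on the right becomes
\begin{equation}\label{action}
m\otimes b\longmapsto\exp(c(k)N)(m\otimes{}^kb).
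\end{equation}
Given finitely many objects $\F$, one can use the same $K$, $x_0$ and $N$ for all of them, and the isomorphisms commute with the morphisms between them.
\end{prop}

\begin{proof}
Let $x\in V(W)$ be the point $\pi_{HT}$, so that the right hand side is $\F_x$. Take $n$ as in Lemma \ref{integrate} for all the given objects. By density there are $K$ and $g_0\in\mathrm{M}_2(R_K)$ such that $h=g^{-1}g_0$ lies in $G_n(W)$. Shrink $K$ so that it lies in $G_n(\qq_p)$ and \eqref{period} holds. Since $W\to W_K$ is surjective, $g_0$ lies in $G(W_K)$, and the morphism $x_0=\infty g_0$, whose pullback to $W$ is $xh$, takes values in $V$. Put $N=g_0^{-1}Eg_0$. The isomorphism is
$$\rho(h):M\otimes_{R_K}R=\F_{xh}\longrightarrow\F_x.$$

For $y\in V(W)$, let $k_\star:\F_y\to\F_{{}^ky}$ be the map $f\otimes b\mapsto f\otimes{}^kb$. As ${}^kx=xk$, the diagonal action of $k$ on $\F_x$ is $\rho(k)k_\star$. On $\F_{xh}$ it becomes
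$$\rho(h)^{-1}\rho(k)\,k_\star\,\rho(h)=\rho(h^{-1}\cdot k\cdot{}^kh)\,k_\star.$$
Since ${}^kg_0=g_0$, equation \eqref{period} gives, in $G_n(W)$,
$$h^{-1}\cdot k\cdot{}^kh=g_0^{-1}\,gk\,({}^kg)^{-1}g_0=g_0^{-1}u(c(k))g_0=1+c(k)N=\exp(c(k)N).$$
Now apply the last assertion of Lemma \ref{integrate}.
\end{proof}

\subsection{Cohomology of the structure sheaf}

\begin{prop}\label{key}
Let $W=\Spa(R,R^+)$ be standard of level $K$, and let $c$ be the cocycle of a period matrix of level $K$ on $W$. Then $\HH^0(K,R)=R_K$, the $R_K$-module $\HH^1(K,R)$ is free with basis $[c]$, and $\HH^i(K,R)=0$ for $i\geq2$.
\end{prop}

We first prove this locally, with another generator in place of $[c]$. A \emph{chart} of $W_K$ is a function $T:W_K\to\Spa\C_p\langle T\rangle$ which is a composite of rational embeddings and finite \'etale maps, and whose zeros are exactly the cusps of $W_K$. Charts exist locally on $X_K$: near a cusp take a coordinate on a small disc, and elsewhere take such a map to the circle $|T|=1$, which exists by \cite[Lem.~5.2]{Sch13}.

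\begin{lem}\label{toric}
If $W_K$ has a chart $T$, then $\HH^0(K,R)=R_K$, the module $\HH^1(K,R)$ is free over $R_K$ on a class $\tau_T$, and $\HH^i(K,R)=0$ for $i\geq2$. The class $\tau_T$ is compatible with shrinking $W$ and $K$, as long as $T$ remains a chart.
\end{lem}

\begin{proof}
For $K'$ open and normal in $K$, let $R_{K',m}$ be the normalization of the ring $R_{K'}\otimes_{\C_p\langle T\rangle}\C_p\langle T^{1/p^m}\rangle$. Let $R_\infty$ be the completion of $\bigcup_{K',m}R_{K',m}$ for the spectral norm. It has an action of $K\times\Gamma$, where $\Gamma=\Z_p$ and the generator $\gamma=1$ multiplies $T^\alpha$ by $\zeta^\alpha$, for a compatible system $\zeta^{1/p^m}$ of primitive $p^m$-th roots of unity.

For $K'=K$ no normalization is needed, because $T$ is \'etale. The ring
$$R_{K,\infty}=R_K\hot_{\C_p\langle T\rangle}\C_p\langle T^{1/p^\infty}\rangle=\widehat{\bigoplus}_{\alpha\in\Z[1/p]\cap[0,1)}R_K\,T^\alpha$$
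is obtained from $\C_p\langle T^{1/p^\infty}\rangle$ by rational localizations and finite \'etale extensions. It is therefore perfectoid, and it is the spectral completion of $\bigcup_mR_{K,m}$.

By (B), the ramification index $e$ of $R_{K'}$ over a cusp of $W_K$ is a power of $p$, and tends to infinity as $K'$ shrinks. By Abhyankar's lemma, that of $R_{K',m}$ is $\max(e,p^m)$. So $R_{K',m}$ is an \'etale $K/K'$-torsor over $R_{K,m}$ when $m$ is large relative to $K'$. It is an \'etale $\Gamma/p^m\Gamma$-torsor over $R_{K'}$ when $K'$ is small relative to $m$. In these ranges it is compatible with base change, since an \'etale algebra over a normal ring is normal. Hence (C) applies to $R_{K,\infty}\to R_\infty$ with group $K$, and to $R\to R_\infty$ with group $\Gamma$. Taking continuous functions on a profinite set is an exact functor on Banach spaces, so the double complex $C(K^i\times\Gamma^j,R_\infty)$ gives $R_K$-linear isomorphisms
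$$\HH^i(K,R)\simeq\HH^i(\Gamma,R_{K,\infty}).$$

The right hand side is the cohomology of $\gamma-1:R_{K,\infty}\to R_{K,\infty}$. This operator is zero on $R_K$. It is invertible on the completed sum of the other terms, because $|\zeta^\alpha-1|\geq|p|^{1/(p-1)}$ for $0<\alpha<1$. We take for $\tau_T$ the class corresponding to the cocycle $\Gamma=\Z_p\subseteq R_{K,\infty}$. The construction is functorial in $(W,K,T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose first that $W_K$ has a chart $T$, and write $[c]=a\,\tau_T$ with $a\in R_K$. We show that $a$ is a unit, that is, $a(w)\neq0$ for all $w\in W(\C_p)$.

\smallskip\noindent\emph{Step 1: $a$ does not vanish at the cusps.}
Let $w$ be a cusp and let $k\neq1$ be an element of $K$ fixing $w$. The map $c'\mapsto c'(k)(w)$ on cocycles kills coboundaries. It defines $\ell:\HH^1(K,R)\to\C_p$, and $\ell([c])=a(w)\ell(\tau_T)$. Evaluating \eqref{period} at $w$ gives
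$$u(\ell([c]))=g(w)\,k\,g(w)^{-1}\neq1.$$
Hence $a(w)\neq0$.

\smallskip\noindent\emph{Step 2: the zeros are stable under $G(\qq_p)$.}
Let $w\in W(\C_p)$ not be a cusp. Put $\mathcal{H}^i_w=\colim\HH^i(K',\oscr_X(W'))$, the colimit being over the quasi-compact open neighbourhoods $W'$ of $w$ and the $K'$ stabilizing them. The tower is \'etale away from the cusps, so $T$ remains a chart on all small rational neighbourhoods of $w$, at all their levels $K'\subseteq K$. By Lemma \ref{toric}, $\mathcal{H}^1_w$ is free over $\mathcal{H}^0_w$ with basis $\tau_T$. Thus $a(w)=0$ if and only if $[c]$ does not generate $\mathcal{H}^1_w$.

By Lemma \ref{matrices}(2), this last condition depends only on $w$. Let $Z\subseteq X(\C_p)$ be the set of all non-cuspidal points where it holds. By Lemma \ref{matrices}(3), $Z$ is stable under $G(\qq_p)$.

\smallskip\noindent\emph{Step 3: $Z$ is empty.}
Choose a level $K_1$ at which both $\pi_{HT}^{-1}(V_i)$ have period matrices. Cover $X_{K_1}$ by finitely many connected affinoids $W_{j,K_1}$ with charts, and let $a_j$ be the corresponding functions. By Steps 1 and 2, the zeros of $a_j$ in $W_j(\C_p)$ are exactly the points of $Z$ in it.

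A nonzero function on a connected smooth affinoid curve has finitely many zeros. So if some $a_j$ is zero, the same holds on every member of the cover meeting $W_{j,K_1}$, and hence on a whole connected component of $X_{K_1}$. That component contains a cusp, which contradicts Step 1. Therefore $Z$ has finite image in $X_{K_1}$.

But the $G(\qq_p)$-orbit of a non-cuspidal point has infinite image. Indeed, fix $\C_p\simeq\C$ and write the underlying elliptic curve as $\C/(\Z+\sigma\Z)$, with $\mathrm{Im}\,\sigma>0$. Every curve related to it by an isogeny of $p$-power degree occurs in the orbit, and the $j$-invariants $j(p^m\sigma)$ tend to infinity. So $Z$ is empty, and $a$ is a unit.

\smallskip\noindent\emph{Step 4: the general case.}
The proposition says that the map of complexes $R_K\oplus R_K[-1]\to C^\bullet(K,R)$ defined by $1$ and $c$ is a quasi-isomorphism. Cover $W_K$ by finitely many rational subsets with charts. The assertion holds on them and on their intersections. The augmented \v{C}ech complexes of $R_K$ and of $R$ are exact, by Tate acyclicity (\cite[Thm.~6.3]{Sch12} for $R$). The same then holds for each $C^i(K,R)$, and the assertion for $W$ follows.
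\end{proof}

\subsection{Proof of the theorem}

\subsubsection{The local computation}
Keep the notation of Proposition \ref{descent}. Let $W'=\Spa(R',R'^+)$ be a rational subset of $W$ of level $K'\subseteq K$, and put $M'=M\otimes_{R_K}R'_{K'}$. Let $K'$ act on $M\otimes_{R_K}R'$ by \eqref{action}. Define
$$\iota:[M'\xrightarrow{N}M']\longrightarrow C^\bullet(K',M\otimes_{R_K}R')$$
by
$$\iota^0(m)=m,\qquad\iota^1(m)(k)=\sum_{j\geq1}\frac{c(k)^j}{j!}N^{j-1}m.$$
The sum is finite by Lemma \ref{free}. The polynomial $D(t)=\sum_{j\geq1}t^jN^{j-1}/j!$ satisfies
$$D(s+t)=D(s)+\exp(sN)D(t),\qquad D(t)N=\exp(tN)-1.$$
So $\iota^1(m)$ is a cocycle and $d\iota^0=\iota^1N$. Thus $\iota$ is a map of complexes, functorial in the pair $(M,N)$.

If $N$ acts by zero, $\iota$ is a quasi-isomorphism by Proposition \ref{key}, since $M$ is finite projective. In general $M$ is filtered by the kernels of the $N^j$. By Lemma \ref{free} the graded pieces are projective, and $N$ kills them. By the five lemma, $\iota$ is a quasi-isomorphism. We obtain
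\begin{equation}\label{formula}
\HH^i\big(K',(\pi_{HT}^\star\F)(W')\big)=
\begin{cases}
(\F^{\nn})_{x_0}\otimes_{R_K}R'_{K'}&i=0,\\
(\F/\nn\F)_{x_0}\otimes_{R_K}R'_{K'}&i=1,\\
0&i\geq2,
\end{cases}
\end{equation}
compatibly with shrinking $W'$ and $K'$. Take for $W'$ the preimages of the rational subsets of $V$, and pass to the colimit over $K'$. This gives $\RR^iVB(\F)=0$ for $i\geq2$, and
\begin{equation}\label{sheaves}
\begin{aligned}
VB(\F)|_V&=(\F^{\nn})_{x_0}\otimes_{R_K}\oscr^{sm}|_V,\\
\RR^1VB(\F)|_V&=(\F/\nn\F)_{x_0}\otimes_{R_K}\oscr^{sm}|_V.
\end{aligned}
\end{equation}
These identifications are functorial on any finite diagram of $\Coh(U)$.

\subsubsection{Points (1) and (2)}
Choosing $V$ on which $\F^{\nn}$ is free, we get (1) from \eqref{sheaves}. If $\nn$ kills $\F$, the map in (2) is given over $V$ by the isomorphism of Proposition \ref{descent}. Exactness follows from \eqref{sheaves}, because $\F\mapsto\F_{x_0}$ takes short exact sequences to split exact sequences of $R_K$-modules.

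\subsubsection{Point (3)}
A short exact sequence of $\Coh(U)$ splits linearly over each affinoid. It therefore gives short exact sequences of cochain complexes, so the $\RR^iVB$ form a $\delta$-functor.

Put $\F'=\F/\nn\F$, so that $\HH^1(\nn,\F)=\F'\otimes(\nn)^\vee$. By \eqref{sheaves}, the natural maps
$$VB(\F^{\nn})\to VB(\F),\qquad\RR^1VB(\F)\to\RR^1VB(\F')$$
are isomorphisms. The first settles the case $i=0$, and both sides vanish for $i\geq2$.

For $i=1$, let $\mathscr{E}=(\mathfrak{b}^0/\text{scalars})\otimes(\nn)^\vee$. The conjugates of $\mathrm{diag}(0,1)$ define an invariant section of $\mathfrak{b}^0/\nn$, and $[E,\mathrm{diag}(0,1)]=E$. This gives an equivariant exact sequence
$$0\to\oscr_{\FL}\to\mathscr{E}\to(\nn)^\vee\to0$$
with the following property: if $N$ is a local generator of $\nn$ and $Y$ lifts the dual generator $N^\vee$, then $NY=1$. Tensoring with $\F'$, we get a connecting map
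$$\partial:VB(\F'\otimes(\nn)^\vee)\longrightarrow\RR^1VB(\F').$$
By \eqref{action}, $k$ sends $m\otimes Y$ to $m\otimes(Y+c(k))$. So $\partial$ is given locally by $m\otimes N^\vee\mapsto[\iota^1(m)]$, and is an isomorphism. We obtain
$$VB(\HH^1(\nn,\F))\xrightarrow{\ \sim\ }\RR^1VB(\F')\xleftarrow{\ \sim\ }\RR^1VB(\F),$$
which involves no choice and is functorial in $\F$. In degrees $0$ and $1$ our isomorphisms are locally induced by $\iota$, so they commute with connecting maps.

Finally, let $r$ be the rank of $\F$, a locally constant function. The injection $\F\to\F\otimes\mathrm{Sym}^r\mathscr{E}$ induces zero on $\HH^1(\nn,-)$, because
$$f\otimes1=N\Big(\sum_{j=0}^{r-1}(-1)^jN^jf\otimes\frac{Y^{j+1}}{(j+1)!}\Big).$$
Hence $\RR^1VB$ is effaceable and the $\delta$-functor is universal. This proves Theorem \ref{main}.\qed

\begin{rem}
Formula \eqref{formula} holds for every rational $W'\subseteq W$. So the same proof gives the version of the theorem on $X$ \cite[Thm.~3.6]{Pil}. It also gives the models of finite level of \cite[Thm.~3.3(2)]{Pil}. Indeed, if $U$ is quasi-compact, cover it by finitely many $V$, and take $K$ small enough for all of them and their intersections. By \eqref{formula} with $K'=K$, the $K$-invariant sections of $\pi_{HT}^\star\F$ form a vector bundle on the image of $\pi_{HT}^{-1}(U)$ in $X_K$. Its extension of scalars to $\oscr^{sm}$ is $VB(\F)$.
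\end{rem}

\begin{rem}\label{rem-tame}
In \cite{Sch15}, $K^p$ lies in a principal congruence subgroup of level at least $3$. An arbitrary tame level has an open normal subgroup of this kind, with finite quotient $\Delta$. Its sheaves $\hat\oscr$ and $\oscr^{sm}$ are obtained by taking $\Delta$-invariants. By averaging, $s$ and $g_0$ can be chosen $\Delta$-invariant. Then $\iota$ is $\Delta$-equivariant, and \eqref{formula} and the theorem pass to the invariants.
\end{rem}

\section{Locally analytic vectors}\label{sect-la}

Let $V$ be standard, $W=\pi_{HT}^{-1}(V)=\Spa(R,R^+)$, and $n\geq1$. A small $K$ acts on $\oscr_{G_n}\hot R$ by $(k\phi)(h)=({}^k\phi)(k^{-1}h)$, where ${}^k\phi$ is obtained by applying $k$ to the coefficients. Taking orbit maps identifies the locally analytic vectors $\oscr^{la}(V)\subseteq R$ with $\colim_{n,K}(\oscr_{G_n}\hot R)^K$. Let $\mathcal{C}^{n\text{-}an}\subseteq\oscr_{G_n}\hot\oscr_{\FL}$ be the kernel of $\nn$, acting by infinitesimal left translation on $G_n$. Put $\mathcal{C}^{la}=\colim_n\mathcal{C}^{n\text{-}an}$.

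\begin{thm}[{\cite[\S4]{Pan}, \cite[Thm.~1.6]{Pil}}]
For all sufficiently small $K$, multiplication induces an isomorphism
$$(\oscr_{G_n}\hot R)^K\hot_{R_K}R\xrightarrow{\ \sim\ }\mathcal{C}^{n\text{-}an}(V)\hot_{\oscr(V)}R.$$
In the colimit, $\oscr^{la}=VB(\mathcal{C}^{la})$, and the orbit map induces an isomorphism $\oscr^{la}\hot_{\oscr^{sm}}\hat\oscr\simeq\mathcal{C}^{la}\hot_{\oscr_{\FL}}\hat\oscr$.
\end{thm}

As in \cite{Pil}, the last two tensor products are the colimits of the preceding ones. The orbit map, and hence this isomorphism, is equivariant for $G(\qq_p)$, acting on coefficients and by conjugation on $G$. It is also equivariant for $\g$, acting by right translation on $G$.

\begin{proof}
Let $\bar B_n$ be the group of lower triangular matrices in $G_n$. Choose a period matrix $g\in\mathrm{GL}_2(R^+)$, and $g_0\in gG_n(W)$ of finite level. Take $K\subseteq G_n(\qq_p)$ so small that $W$, $g$ and $g_0$ have level $K$, and $c(K)\subseteq p^nR^+$. The substitution
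$$h=g^{-1}u(p^nY)\,b\,g_0,\qquad|Y|\leq1,\quad b\in\bar B_n,$$
identifies $\oscr_{G_n}\hot R$ with $\oscr_{\bar B_n}\hot R\langle Y\rangle$, and a generator of $\nn$ with $\partial/\partial Y$. The same substitution can be made over $\oscr(V)$, with both $g$ and $g_0$ replaced by an integral section of $G\to\FL$ over $V$. This shows that the kernel of $\nn$ commutes with the base change $\oscr(V)\to R$. Hence $\mathcal{C}^{n\text{-}an}(V)\hot_{\oscr(V)}R$ corresponds to $\oscr_{\bar B_n}\hot R$.

By \eqref{period}, $k$ acts trivially on $\oscr_{\bar B_n}$, and on $R\langle Y\rangle$ by $P\mapsto({}^kP)(Y-p^{-n}c(k))$. So it suffices to prove that $R\langle Y\rangle^K=R_K$.

Let $P$ be invariant and not constant in $Y$, scaled to have norm at most $1$. By density and the maximum principle, a nonzero element of $R$ is nonzero at some $\C_p$-point. So there are $w\in W(\C_p)$ and $y_0\in\mathcal{O}_{\C_p}$ with $d=P'(y_0)(w)\neq0$. Subtracting a scalar from $P$, we may assume that $P(y_0)(w)=0$. Shrink $W$ around $w$ so that $|P'(y_0)-d|\leq|pd|$ and $|P(y_0)|\leq|pd^2|$.

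The map $y\mapsto y-P(y)/d$ is then a contraction of the ball $|y-y_0|\leq|pd|$ in $R$, so $P$ has a unique root $y$ in this ball. For $k$ close to $1$, invariance shows that ${}^ky+p^{-n}c(k)$ is a root in the same ball. Hence $c(k)=p^n(y-{}^ky)$ is a coboundary, contrary to Proposition \ref{key}. So every invariant $P$ lies in $R^K=R_K$.
\end{proof}

\end{document}
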